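# A short proof of interior regularity for generated Jacobian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Trudinger's interior regularity theorem for generated Jacobian equations, which contains the Ma–Trudinger–Wang theorem for optimal transport. A three-point maximum principle, applied to the weak solution itself, shows that it is $C^{1,1}$. No Dirichlet problem is solved, and the equation is not differentiated until it is known to be uniformly elliptic.

## 1. Introduction

### Setting

We use the framework of [T1]. Let $\Gamma\subset\mathbb R^n\times\mathbb R^n\times\mathbb R$ be an open set whose slices in the last variable are intervals. Let $G=G(x,y,z)\in C^4(\Gamma)$ with $G_z<0$, and put
$$Q=-G_y/G_z,\qquad E=G_{xy}-G_z^{-1}G_{xz}\otimes G_y .$$
We assume the following on $\Gamma$.

- **G1.** For each $x$, the map $(y,z)\mapsto(G,G_x)$ is injective.
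- **G1\*.** For each $(y,z)$, the map $x\mapsto Q$ is injective.
- **G2.** $\det E\ne0$.

The Jacobian determinants of these two maps are nonzero multiples of $\det E$. So they have $C^3$ inverses $(Y,Z)(x,u,p)$ and $X(y,z,q)$, defined on open sets. Put $A(x,u,p)=G_{xx}(x,Y,Z)$, and write $A_{pp}(\eta,\eta)$ for the matrix $\sum A_{p_kp_l}\eta_k\eta_l$. The last structural assumption is:

- **G3.** $A_{pp}(\eta,\eta)\,\xi\cdot\xi>0$ for all nonzero vectors $\xi\perp\eta$.

Differentiating $G(\cdot,Y,Z)=\varphi$ and $G_x(\cdot,Y,Z)=D\varphi$ gives
$$D\big[Y(\cdot,\varphi,D\varphi)\big]=E^{-1}\big(D^2\varphi-A(\cdot,\varphi,D\varphi)\big).\tag{1}$$
A *$G$-segment* with respect to $(y,z)$ is the image of a line segment under $X(y,z,\cdot)$.

The dual function $H(x,y,\cdot)$ is the inverse of $G(x,y,\cdot)$. It is defined on $\Gamma^*=\{(x,y,G(x,y,z)):(x,y,z)\in\Gamma\}$, and
$$H_u=1/G_z<0,\qquad H_y=Q,\qquad P:=-H_x/H_u=G_x .$$
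Thus $H$ satisfies G1, G1\* and G2 with $x$ and $y$ exchanged, and its dual is $G$. A star marks the objects and conditions attached to $H$. For example, $A^*(y,z,q)=H_{yy}(X,y,G(X,y,z))$.

Let $\Omega,\Omega^*$ be bounded domains and $u\in C(\overline\Omega)$. Write $\partial u$ for the subdifferential. The geometric hypotheses are:

- **(C)** For each $x\in\Omega$, we have $(x,y,u(x))\in\Gamma^*$ for all $y\in\overline{\Omega^*}$, and $P(x,\Omega^*,u(x))$ is convex.
- **(S)** If $x_0\in\Omega$ and $p\in\partial u(x_0)$, then each point of $\Omega$ is joined to $x_0$ by a $G$-segment with respect to $(Y,Z)(x_0,u(x_0),p)$. The segment may leave $\Omega$.

Condition (C) says that $\Omega^*$ is $G^*$-convex with respect to $u$. The closure ensures that limits of supports stay in $\Gamma$. This is implicit in [T1] and is ensured by the hypotheses of [T2, Theorem 3.2]. For the transform
$$v(y)=\sup_{x\in\Omega}H(x,y,u(x)),$$
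the dual condition (C\*) says that $\Omega$ is $G$-convex with respect to $v$.

Conditions (S) and (S\*) say only that certain segments stay in the set where G3 is assumed. They are instances of the standing assumption of [T1, §2] that the convex hulls of the $Q$-images and $P$-images of the domains lie in the ranges of $Q$ and $P$. They describe the segments used in [T1] in the proof of Lemma 2.2 and in (2.10). Condition (S) appears in this form in [T2, Remark 2.3].

For $x\in\Omega$, define
$$Tx=\{y\in\overline{\Omega^*}:\ x\text{ maximizes }H(\cdot,y,u(\cdot))\text{ over }\Omega\}.$$
Thus $y\in Tx$ means that $G(\cdot,y,z)$, with $z=H(x,y,u(x))$, lies below $u$ and touches it at $x$. We call this function a *support* at $x$. So $T$ is the $G$-normal mapping of [T1], intersected with $\overline{\Omega^*}$.

Let $f,g$ be positive densities with $\int_\Omega f=\int_{\Omega^*}g$. A *generalized solution* is a $G$-convex function $u$ such that
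$$\int_{T(U)\cap\Omega^*}g=\int_Uf\qquad\text{for all Borel sets }U\subset\Omega.\tag{2}$$

**Theorem 1** ([T1, Theorem 4.5], arXiv numbering). *Assume* G1, G1\*, G2 *and* G3. *Let $f\in C^{1,1}_{\rm loc}(\Omega)$ and $g\in C^{1,1}_{\rm loc}(\Omega^*)$ be bounded above and below by positive constants. Let $u$ be a generalized solution satisfying* (C) *and* (S).

(a) *Then $u\in C^3(\Omega)$, $T=Y(\cdot,u,Du)$ maps $\Omega$ into $\Omega^*$, and*
$$D^2u-A(\cdot,u,Du)>0,\qquad \det\big(D^2u-A(\cdot,u,Du)\big)=|\det E|\,\frac f{g\circ T}.$$

(b) *If also $v$ satisfies* (C\*) *and* (S\*), *then $T$ is a diffeomorphism of $\Omega$ onto $\Omega^*$, and $v\in C^3(\Omega^*)$ is an elliptic solution of the dual equation.*

### Previous proofs

For optimal transport, the theorem is due to Ma, Trudinger and Wang [MTW], completed in [TW]; see also [L, KM]. Trudinger [T1] proved it for generating functions under an extra monotonicity condition G4w. The proof given there needs $g\in C^{1,1}(\overline{\Omega^*})$. He removed both restrictions in [T2]; see also Rankin's thesis [R1].

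After developing a convexity theory, these proofs take three steps.

1. They solve approximating Dirichlet problems classically in small balls by the method of continuity. This needs barriers, and $C^2$ and $C^{2,\alpha}$ estimates up to the boundary.
2. They differentiate the equation twice to obtain an interior $C^2$ estimate for the approximations.
3. They identify the limit with $u$ by a comparison argument, which is delicate because $A$ depends on $u$.

Later work improved individual parts. Loeper and Trudinger [LT] gave a geometric treatment of the convexity theory and of duality. Guillen and Kitagawa [GK] and Jeong [J] proved $C^{1,\alpha}$ estimates. Rankin [R2] proved $C^{2,\alpha}$ estimates for Hölder data, passing to weak solutions by the same Dirichlet approximation. Brendle, Léger, McCann and Rankin [BLMR] rederived step 2 for smooth optimal maps using pseudo-Riemannian geometry. Every proof of Theorem 1 that I know goes through auxiliary smooth solutions.

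### What is new

The contribution of this paper is the proof. Steps 1–3 are all replaced by the following statement about weak solutions. Its proof uses only calculus, mollification and Minkowski's determinant inequality. The matrix $A$ need not come from a generating function.

**Theorem 2.** *Let $u$ be $C^1$ and semiconvex near $0\in\mathbb R^n$, and put $j(x)=(x,u(x),Du(x))$. Near $j(0)$, let $A$ be a $C^2$ symmetric matrix function satisfying* G3, *and let $b$ be a positive $C^{1,1}$ function. Suppose that, near $0$:*

- **(sub)** *$W:=D^2u-A(j)\ge0$ and $\det^{1/n}W\ge b(j)$ almost everywhere.*
- **(super)** *If $\varphi\in C^2$, $u-\varphi$ has a local minimum at $x$, and $D^2\varphi-A(j)>0$ at $x$, then $\det^{1/n}(D^2\varphi-A(j))\le b(j)$ at $x$.*

*Then $u$ is $C^{1,1}$ near $0$.*

The auxiliary function in the proof is a weighted form of Korevaar's concavity function [K]. Ishii and Lions [IL] used three-point functions to prove semiconcavity of viscosity solutions.

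Section 2 proves Theorem 2. Sections 3–5 verify its hypotheses from scratch, without G4w, sections or Aleksandrov-type estimates. We quote only the following textbook facts.

- **(F1)** The maximum $u$ of a family of functions that is compact in $C^2$ is semiconvex, and $\partial u(x)$ is the convex hull of the gradients of the members that equal $u$ at $x$. A function that is both semiconvex and semiconcave is locally $C^{1,1}$ [CS, Ch. 3].
- **(F2)** If $u\in C^1$ is semiconvex, then $Du$ is differentiable almost everywhere, and the distributional Hessian of $u$ is at least $D^2u\,dx$ (Aleksandrov; see [V, Ch. 14]).
- **(F3)** On nonnegative matrices, $\det^{1/n}$ is concave and superadditive (Minkowski).
- **(F4)** Let $F$ be concave and uniformly elliptic, and let $A_0,b_0$ be Lipschitz. A $C^{1,1}$ function with $F(D^2u-A_0(x))=b_0(x)$ almost everywhere is a viscosity solution [Li]. It is therefore locally $C^{2,\alpha}$ for some $\alpha>0$ (Evans, Krylov, Caffarelli; see [CC, Theorems 6.6 and 8.1]).

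We also use the interior Schauder estimates.

## 2. Proof of Theorem 2

Choose a closed ball $\mathcal B$ about $j(0)$ and a radius $r\le1$ so that the hypotheses hold on $\mathcal B$ and $\overline B_{2r}$. Take $r$ so small that $j(\overline B_{2r})\subset\mathcal B$ and $|Du(x)-Du(x')|\le1$ on $\overline B_{2r}$. The constants $c,C>0$ are independent of the parameters $M$ and $\kappa$ introduced below.

By G3, compactness and Cauchy's inequality,
$$A_{pp}(e,e)\ge 6cI-C\,e\otimes e\quad\text{on }\mathcal B,\text{ for all unit vectors }e.\tag{3}$$
For $M>2/r$, define $\Lambda(x)=M(r^2-|x|^2)^{-2}$ on $B_r$. Then
$$\Lambda\ge M,\qquad |D\Lambda|^2\le C\Lambda^3/M,\qquad |D\Lambda|+|D^2\Lambda|\le C\Lambda^2/M.\tag{4}$$
For $x_0,x_1\in\overline B_{2r}$ and $t\in[0,1]$ such that $x=(1-t)x_0+tx_1$ lies in $B_r$, set
$$\Psi=(1-t)u(x_0)+tu(x_1)-u(x)-\tfrac12t(1-t)|x_1-x_0|^2\Lambda(x).$$
We show that $\Psi\le0$ when $M$ is large. Then $u$ is semiconcave in $B_{r/2}$, and (F1) finishes the proof. Suppose instead that $\sup\Psi>0$.

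**Step 1: the maximum.** By the mean value theorem, the terms of $\Psi$ containing $u$ sum to at most $t(1-t)|x_1-x_0|$. So where $\Psi\ge\delta>0$, we have
$$t(1-t)|x_1-x_0|\ge\delta,\qquad \Lambda(x)\,|x_1-x_0|\le2 .$$
Hence $\Lambda(x)\le2/\delta$ and $|x_1-x_0|\le 2/M<r$ there. Therefore $\Psi$ attains its maximum at a point with $x_0\ne x_1$ in $B_{2r}$ and $0<t<1$.

Fix this point. From now on $\Lambda$ and its derivatives are evaluated at $x$ unless an argument is shown. Write
$$x_1-x_0=\rho e\quad(\rho>0,\ |e|=1),\qquad \tau=t(1-t)\rho^2,\qquad \sigma=\tau\Lambda^2>0 .$$
For any function $\psi$, write $\overline\psi=(1-t)\psi(x_0)+t\psi(x_1)$.

The derivatives of $\Psi$ in $x_0$ and $x_1$ vanish, so
$$Du(x_0)=Du(x)-t\Lambda\rho e+\tfrac12\tau D\Lambda,\qquad Du(x_1)=Du(x)+(1-t)\Lambda\rho e+\tfrac12\tau D\Lambda .$$
Equivalently,
$$Du(x_1)-Du(x_0)=\Lambda\rho\,e,\qquad \overline{Du}-Du(x)=\tfrac12\tau D\Lambda.\tag{5}$$
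In particular $\Lambda\rho\le1$ and $\sigma\le\frac14$.

**Step 2: a gain across the chord.** Semiconvexity gives
$$u(x)\ge u(x_i)+Du(x_i)\cdot(x-x_i)-C|x-x_i|^2,\qquad i=0,1 .$$
Average these with weights $1-t$ and $t$. By (5) and $\Psi>0$, we get $0<\overline u-u(x)\le\tau(\Lambda+C)$. Together with (4) and (5), this gives
$$|\overline j-j(x)|\le C\sigma/M,\qquad j(x_1)-j(x_0)=\Lambda\rho\,\big[(0,0,e)+O(1/M)\big].$$

For $\Phi\in C^{1,1}(\mathcal B)$, the difference $\overline{\Phi(j)}-\Phi(\overline j)$ is $\frac12t(1-t)$ times a weighted mean of the second derivative of $s\mapsto\Phi((1-s)j(x_0)+sj(x_1))$ over $[0,1]$. Apply this to $A$, using (3), and to $b$. We obtain
$$\overline{A(j)}-A(j(x))\ge\sigma\Big[\Big(3c-\frac CM\Big)I-C\,e\otimes e\Big],\qquad \overline{b(j)}\ge b(j(x))-C\sigma.\tag{6}$$

**Step 3: a gain along the chord.** We translate the chord and let the middle point slide slowly along it. For $\kappa\in(0,1]$ and small $h\in\mathbb R^n$, put
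$$\theta=\kappa\sigma,\qquad \Pi=I-\theta\,e\otimes e,\qquad t_h=t+\theta\,(e\cdot h)/\rho .$$
Then $(1-t_h)(x_0+\Pi h)+t_h(x_1+\Pi h)=x+h$. Define
$$w(x+h)=(1-t_h)\,u(x_0+\Pi h)+t_h\,u(x_1+\Pi h)-\tfrac12t_h(1-t_h)\rho^2\Lambda(x+h).\tag{7}$$
Since $\Psi$ is maximal, $u-w$ has a local minimum at $x$.

Suppose for the moment that $u$ is $C^2$ near $x_0$ and $x_1$. We have
$$t_h(1-t_h)\rho^2=\tau+(1-2t)\theta\rho\,(e\cdot h)-\theta^2(e\cdot h)^2 .$$
Using this and (5), we find $D^2w(x)=\Pi\,\overline{D^2u}\,\Pi+R$, where
$$Rh\cdot h=\theta(2-\theta)\Lambda(e\cdot h)^2-(1-2t)\theta\rho\,(e\cdot h)(D\Lambda\cdot h)-\tfrac12\tau\,D^2\Lambda\, h\cdot h .$$
By (4) and $\Lambda\rho\le1$, we have $\rho^2|D\Lambda|^2\le C\Lambda/M$. So the middle term has absolute value at most $\frac12\theta\Lambda(e\cdot h)^2+C\sigma|h|^2/M$. The last term has absolute value at most $C\sigma|h|^2/M$. Since $\theta\le\frac14$, it follows that
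$$R\ge\sigma\Big[\kappa M\,e\otimes e-\frac CM I\Big].$$

Now write
$$D^2w(x)-A(j(x))=\Pi\,\overline W\,\Pi+N,\qquad N:=\Pi\,\overline{A(j)}\,\Pi-A(j(x))+R .$$
The matrix $N$ involves no second derivatives of $u$. Since $|\Pi-I|=\kappa\sigma$, inequality (6) gives
$$N\ge\sigma\Big[\Big(3c-C\kappa-\frac CM\Big)I+(\kappa M-C)\,e\otimes e\Big].$$
Fix $\kappa$ with $C\kappa\le c$. For large $M$ we then have $N\ge\sigma(cI+\frac12\kappa M\,e\otimes e)>0$. Thus $\det^{1/n}N\ge c'\sigma M^{1/n}$, with $c'>0$ independent of $M$. By (F3), (sub) and (6),
$$\begin{aligned}\det{}^{1/n}\big(\Pi\,\overline W\,\Pi+N\big)&\ge(1-\theta)^{2/n}\,\overline{b(j)}+\det{}^{1/n}N\\&\ge b(j(x))+\sigma\,(c'M^{1/n}-C).\end{aligned}\tag{8}$$
For large $M$ this contradicts (super).

**Step 4: removing the $C^2$ assumption.** Keep $M$, the maximum point and $N$ as above. A subscript $\varepsilon$ denotes mollification. By (F2), (F3), Jensen's inequality and (sub),
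$$D^2u_\varepsilon\ge (A(j))_\varepsilon+W_\varepsilon,\qquad W_\varepsilon\ge0,\qquad \det{}^{1/n}W_\varepsilon\ge (b(j))_\varepsilon .$$
Define $\varphi^\varepsilon(x+h)$ by replacing $u$ with $u_\varepsilon$ in (7) and subtracting $|h|^4$. The function $u-w+|\cdot-x|^4$ has a strict local minimum at $x$. So $u-\varphi^\varepsilon$ has a local minimum at a point $x+h$ with $h=h(\varepsilon)\to0$.

As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $C^1$, while $(A(j))_\varepsilon$ and $(b(j))_\varepsilon$ converge uniformly. Hence, at $x+h$,
$$D^2\varphi^\varepsilon-A(j)\ \ge\ \Pi\big[(1-t_h)W_\varepsilon(x_0+\Pi h)+t_hW_\varepsilon(x_1+\Pi h)\big]\Pi+N-o(1)I .$$
The right side is positive definite for small $\varepsilon$. By (F3), its $\det^{1/n}$ satisfies the lower bound in (8) up to $o(1)$. This contradicts (super) for small $\varepsilon$. ∎

## 3. One computation with G3

The next lemma gives both the invariance of G3 under duality and, in Lemma 5, Loeper's maximum principle [L]. It adapts an argument of Kim and McCann [KM]. Linearizing the identity that defines $A$ avoids any explicit formula for $A_{pp}$.

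**Lemma 3.** *Let $(y_t,z_t)$ be a $C^2$ curve with $\dot y_0\ne0$. Let $x_s=X(y_0,z_0,q_0+s\eta)$, $0\le s\le1$, be a $G$-segment with $\eta\neq0$. Define functions of $x$ by*
$$m=-G_z(\cdot,y_0,z_0),\qquad \alpha=\partial_tG(\cdot,y_t,z_t)\big|_{t=0},\qquad \beta=\partial_t^2G(\cdot,y_t,z_t)\big|_{t=0}.$$
*If $\alpha(x_0)=\alpha(x_1)=0$, then $\dfrac{d^2}{ds^2}\dfrac{\beta(x_s)}{m(x_s)}>0$ on $[0,1]$.*

*Proof.* Write $Q=Q(\cdot,y_0,z_0)$. Then
$$\alpha=m\,(Q\cdot\dot y_0-\dot z_0).\tag{9}$$
So $\alpha/m$ is affine in $s$ along the segment, and hence vanishes on it. On the segment, therefore, $D\alpha\perp\dot x_s$ and $D\alpha=E\dot y_0\ne0$.

Linearize the identity $G_{xx}=A(x,G,G_x)$ at $G(\cdot,y_0,z_0)$. This gives the matrix-valued operator
$$\mathcal L\varphi=D^2\varphi-A_u\varphi-\textstyle\sum_kA_{p_k}D_k\varphi .$$
Differentiating the identity in $z$ and in $y$ shows that $\mathcal L$ annihilates $m$ and the components of $mQ=G_y$. Differentiating it twice in $t$ shows that $\mathcal L\beta=A_{pp}(D\alpha,D\alpha)$ wherever $\alpha=0$.

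Fix a point of the segment. Since $Q$ is a local diffeomorphism, there is an affine function $l$ such that $\tilde\beta=\beta-m\,l(Q)$ vanishes there together with its gradient. At that point $D^2\tilde\beta=\mathcal L\tilde\beta=\mathcal L\beta$. As $l(Q(x_s))$ is affine in $s$, at that point we get
$$\frac{d^2}{ds^2}\frac{\beta}{m}=\frac{d^2}{ds^2}\frac{\tilde\beta}{m}=\frac1m D^2\tilde\beta\,\dot x_s\cdot\dot x_s=\frac1mA_{pp}(D\alpha,D\alpha)\,\dot x_s\cdot\dot x_s>0 .\qquad∎$$

**Corollary 4.** *$H$ satisfies* G3.

*Proof.* Fix $(y_0,z_0,q_0)$ and small nonzero vectors $\xi\perp\eta$. Take $(y_t,z_t)=(y_0+t\xi,\ z_0+t\,q_0\cdot\xi)$. Then $\alpha(x_s)=0$ by (9). Differentiating $H(x_s,y_t,G(x_s,y_t,z_t))=z_t$ twice at $t=0$ gives
$$A^*(y_0,z_0,q_0+s\eta)\,\xi\cdot\xi=\beta(x_s)/m(x_s).$$
Now apply Lemma 3. ∎

Everything proved below for $G$ therefore also holds for $H$.

## 4. The map $T$ is continuous and open

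In this section $\Omega,\Omega^*$ are any bounded open sets and $u\in C(\Omega)$. Call the triple $(u,\Omega,\Omega^*)$ *admissible* if (C) and (S) hold, $Tx\ne\emptyset$ for all $x\in\Omega$, and
$$|T(U)\cap\Omega^*|\le C|U|\quad\text{for all open }U\subset\Omega.\tag{10}$$
We assume this throughout the section.

The graph of $T$ is closed in $\Omega\times\overline{\Omega^*}$. So on a small closed ball, $u$ is the maximum of the compact family of its supports at points of that ball. By (F1), $u$ is locally semiconvex and
$$\partial u(x)=\operatorname{conv}P(x,Tx,u(x))\subset P(x,\overline{\Omega^*},u(x)).\tag{11}$$
Also, $P(x,\cdot,u(x))$ is a diffeomorphism near $\overline{\Omega^*}$ that takes $\Omega^*$ to an open convex set. Hence
$$\operatorname{int}\overline{\Omega^*}=\Omega^*.\tag{12}$$

**Lemma 5** (local supports are global). *Let $x_0\in\Omega$ and $(x_0,y,u(x_0))\in\Gamma^*$. If $H(\cdot,y,u)$ has a local maximum at $x_0$, then $y\in Tx_0$.*

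*Proof.* The hypothesis gives $P(x_0,y,u(x_0))\in\partial u(x_0)$. By (11) and G1, it suffices to show that $P(x_0,Tx_0,u(x_0))$ is convex.

Let $p_0\ne p_1$ lie in this set, and put
$$(y_t,z_t)=(Y,Z)\big(x_0,u(x_0),(1-t)p_0+tp_1\big),\qquad 0\le t\le 1.$$
Then $y_t\in\overline{\Omega^*}$ by (11), and $\dot y_t=E^{-1}(p_1-p_0)\ne0$. Fix $x_1\in\Omega\setminus\{x_0\}$ and let $\gamma(t)=G(x_1,y_t,z_t)$, which is defined by (S).

Suppose $\gamma'(t)=0$. Apply Lemma 3 at this value of $t$ to the $G$-segment from $x_0$ to $x_1$ given by (S). We have $\alpha(x_1)=\gamma'(t)=0$. Since $G(x_0,y_t,z_t)$ is constant and $G_x(x_0,y_t,z_t)$ is affine in $t$, the functions $\alpha$, $\beta$ and $D\beta$ vanish at $x_0$. So $\beta/m$ is strictly convex along the segment and vanishes to first order at $x_0$. Hence $\gamma''(t)=\beta(x_1)>0$.

Thus $\gamma$ has no interior maximum, and $\gamma(t)\le\max\{\gamma(0),\gamma(1)\}\le u(x_1)$ for all $t$. Since $x_1$ was arbitrary, $y_t\in Tx_0$. ∎

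The next lemma adapts the usual proof that Aleksandrov solutions are viscosity solutions [Gu, Ch. 1].

**Lemma 6.** *Let $\varphi\in C^2$, and let $u-\varphi$ have a local minimum at $x_0$. Suppose that*
$$W_0:=D^2\varphi(x_0)-A(x_0,u(x_0),D\varphi(x_0))>0 .$$
*Put $(y_0,z_0)=(Y,Z)(x_0,u(x_0),D\varphi(x_0))$. Then there are nonempty open sets $U_\delta$ and $V_\delta\subset T(U_\delta)\cap\Omega^*$, shrinking to $x_0$ and $y_0$ as $\delta\to0$, such that*
$$|V_\delta|/|U_\delta|\to\det W_0\,/\,|\det E(x_0,y_0,z_0)| .$$

*Proof.* We may assume $\varphi(x_0)=u(x_0)$. Put
$$\varphi_\delta=\varphi+\delta-|\cdot-x_0|^4,\qquad T_\delta=Y(\cdot,\varphi_\delta,D\varphi_\delta),\qquad \zeta=H(\cdot,y,\varphi_\delta).$$
Differentiating $G(\cdot,y,\zeta)=\varphi_\delta$ shows that $D\zeta(x)=0$ exactly when $y=T_\delta x$. Differentiating again shows that $D^2\zeta=W_0/G_z<0$ at $(x,y,\delta)=(x_0,y_0,0)$. So there is a ball $B$ about $x_0$ on which $\varphi\le u$ and on which $\zeta$ is strictly concave for all $(y,\delta)$ near $(y_0,0)$.

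For small $\delta>0$, let $U_\delta=\{x\in B:u(x)<\varphi_\delta(x)\}$ and $V_\delta=T_\delta(U_\delta)$. Then $x_0\in U_\delta\subset B_{\delta^{1/4}}(x_0)$.

Let $x\in U_\delta$ and $y=T_\delta x$. Then $x$ is the unique maximum point of $\zeta$ in $B$. In particular $T_\delta$ is injective on $U_\delta$. The function $H(\cdot,y,u)$ exceeds $\zeta$ in $U_\delta$ and equals $\zeta$ on $\partial U_\delta$. So it has a local maximum in $U_\delta$, and $y\in T(U_\delta)$ by Lemma 5.

By (1), $DT_\delta=E^{-1}W_0+o(1)$ on $U_\delta$. This gives the limit of the volume ratio. It also shows that $V_\delta$ is open, so $V_\delta\subset\Omega^*$ by (12). ∎

The next lemma is a qualitative form of Loeper's observation [L] that G3 rules out corners.

**Lemma 7.** *$T$ is single-valued and continuous, and $u\in C^1(\Omega)$.*

*Proof.* Suppose $\ell_0,\ell_1$ are supports at $x_0$ with gradients $p_0\ne p_1$. For any $K>0$, near $x_0$ we have
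$$\varphi:=\tfrac12(\ell_0+\ell_1)+K(\ell_1-\ell_0)^2\le\max\{\ell_0,\ell_1\}\le u,$$
with equality at $x_0$. Write $A(p)=A(x_0,u(x_0),p)$ and $\eta=p_1-p_0$. The matrix in Lemma 6 is
$$W_0=\tfrac12\big(A(p_0)+A(p_1)\big)-A\big(\tfrac12(p_0+p_1)\big)+2K\,\eta\otimes\eta .$$
Its restriction to $\eta^\perp$ is independent of $K$, and is positive definite by G3. So $W_0>0$ for large $K$, and $\det W_0\to\infty$ as $K\to\infty$. By Lemma 6, this contradicts (10).

Hence $T$ is single-valued, by G1. It is continuous because its graph is closed and $\overline{\Omega^*}$ is compact. By (11), $u\in C^1$. ∎

For the rest of this section, assume also that
$$|T^{-1}(V)|\le C|V|\quad\text{for all open }V\subset\mathbb R^n.\tag{13}$$
We invert $T$ by applying Lemma 7 to a transform of $u$. This is the familiar duality between strict convexity and differentiability; compare [TW].

**Lemma 8.** *Let $B\subset\Omega$ and $B^*\supset T(B)$ be bounded open sets, with $u\in C(\overline B)$. Suppose that $v(y)=\sup_BH(\cdot,y,u)$ is defined on $B^*$, and that $(v,B^*,B)$ satisfies* (C\*) *and* (S\*). *Then this triple is admissible for $H$, its map $T^*:B^*\to\overline B$ is continuous, and*
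$$x=T^*y\iff y=Tx\qquad(x\in B,\ y\in B^*).\tag{14}$$

*Proof.* By definition, $T^*y$ is the set of $x\in\overline B$ such that $y$ maximizes $G(x,\cdot,v)$ over $B^*$.

The value $z=v(y)$ solves $\max_{\overline B}\,(G(\cdot,y,z)-u)=0$. The left side is continuous in $(y,z)$ and strictly decreasing in $z$, so $v$ is continuous. Moreover,
$$G(x,y,v(y))\le u(x)\quad\text{on }\overline B\times B^*.$$
For each $y$, equality holds at some $x\in\overline B$, and this $x$ lies in $T^*y$. So $T^*y\ne\emptyset$.

Now let $x\in B$. Equality holds at the pair $(x,Tx)$, so $x\in T^*y$ exactly when equality holds at $(x,y)$. That means that $x$ maximizes $H(\cdot,y,u)$ over $B$. By Lemma 5, this is equivalent to $y=Tx$.

Hence $T^*(V)\cap B\subset T^{-1}(V)$, and (13) gives (10) for $T^*$. So the triple is admissible. By Lemma 7 for $H$, the map $T^*$ is single-valued and continuous. ∎

**Lemma 9.** *$T(\Omega)\subset\Omega^*$.*

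*Proof.* Fix $x_0\in\Omega$. Put $y_0=Tx_0$, $z_0=H(x_0,y_0,u(x_0))$ and $q_0=Q(x_0,y_0,z_0)$. Take a small ball $B^*$ about $y_0$, and then a small ball $B$ about $x_0$ with $T(B)\subset B^*$. Let $v$ be as in Lemma 8. On $B^*$, the function $v$ is close to $z_0$, and $\partial v$ is close to $q_0$ by (F1).

For all $(y,z)$ near $(y_0,z_0)$, the function $q\mapsto|X(y,z,q)-x_0|^2$ is convex on a fixed ball about $q_0$. Indeed, its Hessian is positive definite at $(y_0,z_0,q_0)$. So its sublevel set $Q(B,y,z)$ is convex, and (C\*) holds. Condition (S\*) holds because $Y$ is defined on a ball about $(x_0,u(x_0),Du(x_0))$, and the required segments have their endpoints in this ball.

By Lemma 8, $T(B)=(T^*)^{-1}(B)$ is open. It lies in $\overline{\Omega^*}$, and hence in $\Omega^*$ by (12). ∎

## 5. Proof of Theorem 1

**Part (a).** Since $f>0$, identity (2) shows that $Tx\ne\emptyset$ on a dense set. The graph of $T$ is closed, so $Tx\neq\emptyset$ for every $x\in\Omega$. Identity (2) also gives (10). So $(u,\Omega,\Omega^*)$ is admissible, and Lemma 7 gives $u\in C^1$ and $T=Y(j)$, where $j=(\cdot,u,Du)$. Taking $U=T^{-1}(V)$ in (2) gives (13). So $T(\Omega)\subset\Omega^*$ by Lemma 9.

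Consequently the function
$$b(x,u,p)=\big(|\det E(x,Y,Z)|\,f(x)/g(Y)\big)^{1/n}$$
is positive and $C^{1,1}$ near $j(x)$ for each $x\in\Omega$. We check the two hypotheses of Theorem 2.

*(super).* For the sets in Lemma 6, identity (2) gives $\int_{V_\delta}g\le\int_{U_\delta}f$. Divide by $|U_\delta|$ and let $\delta\to0$. This gives $\det W_0\le b(j(x_0))^n$.

*(sub).* Let $Du$ be differentiable at $x$. By (F2), this holds almost everywhere. Then $W(x)\ge0$, because a support touches $u$ from below at $x$. By (1), $T$ is differentiable at $x$ with $DT=E^{-1}W$. The set $T(B_\rho(x))$ lies within distance $o(\rho)$ of $Tx+DT(x)B_\rho(0)$, so
$$|T(B_\rho(x))|\le\big(|\det DT(x)|+o(1)\big)|B_\rho| .$$
Now (2) gives $f(x)\le g(Tx)\,|\det DT(x)|$, that is, $\det W\ge b(j)^n$ at $x$.

By Theorem 2, $u\in C^{1,1}_{\rm loc}(\Omega)$. At almost every point we have $W>0$. There we apply (super) to the second-order Taylor polynomial of $u$ minus an arbitrarily small quadratic. This gives $\det^{1/n}W=b(j)$ almost everywhere.

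Locally, $W$ therefore stays in a compact set of positive definite matrices. On that set, for small $\mu>0$,
$$\det{}^{1/n}W=F(W):=\min\big\{\tfrac1n\operatorname{tr}(aW):\ \det a=1,\ \mu I\le a\le\mu^{-1}I\big\}.$$
The operator $F$ is concave and uniformly elliptic on all symmetric matrices. The functions $A(j)$ and $b(j)$ are locally Lipschitz. By (F4), $u$ is locally $C^{2,\alpha}$.

Since $A$ and $b$ are locally $C^{1,1}$, difference quotients and the Schauder estimates, applied to $\det^{1/n}(D^2u-A(j))=b(j)$, give $u\in C^{3,\alpha}$ locally [GT, Lemma 17.16]. This proves (a).

**Part (b).** Apply Lemma 8 with $B=\Omega$ and $B^*=\Omega^*$. Then $(v,\Omega^*,\Omega)$ is admissible for $H$, and $T^*\circ T$ is the identity on $\Omega$.

By (2) and the mass balance, $\Omega^*\setminus T(\Omega)$ has measure zero. So, for every open $U\subset\mathbb R^n$,
$$|(T^*)^{-1}(U)|=|T(U\cap\Omega)|\le C|U| .$$
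This is (13) for $T^*$. Lemma 9 for $H$ now gives $T^*(\Omega^*)\subset\Omega$. By (14), $T:\Omega\to\Omega^*$ is a bijection with inverse $T^*$.

By (a) and (1), $T$ is $C^2$ with invertible derivative, so it is a $C^2$ diffeomorphism. The identity $Dv(y)=Q(T^*y,y,v(y))$ then gives $v\in C^3(\Omega^*)$.

Finally, $W^*=D^2v-A^*(\cdot,v,Dv)$ is nonnegative, because $v$ has a support at each point. By (1) for $H$, we have $W^*=E^*DT^*$. Hence $W^*>0$ and
$$\det W^*=|\det E^*|\,\frac{g}{f\circ T^*}.$$
This is the dual equation. ∎

## References

[BLMR] S. Brendle, F. Léger, R. J. McCann, C. Rankin, *A geometric approach to apriori estimates for optimal transport maps*, arXiv:2311.10208.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, Amer. Math. Soc., 1995.

[CS] P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.

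[GK] N. Guillen, J. Kitagawa, *Pointwise estimates and regularity in geometric optics and other generated Jacobian equations*, Comm. Pure Appl. Math. 70 (2017), 1146–1220.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Gu] C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[J] S. Jeong, *Hölder regularity of solutions to generated Jacobian equations*, arXiv:2004.12004.

[K] N. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.

[KM] Y.-H. Kim, R. J. McCann, *Continuity, curvature, and the general covariance of optimal transportation*, J. Eur. Math. Soc. 12 (2010), 1009–1040.

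[L] G. Loeper, *On the regularity of solutions of optimal transportation problems*, Acta Math. 202 (2009), 241–283.

[Li] P.-L. Lions, *A remark on Bony maximum principle*, Proc. Amer. Math. Soc. 88 (1983), 503–508.

[LT] G. Loeper, N. S. Trudinger, *On the convexity theory of generating functions*, arXiv:2109.04585.

[MTW] X.-N. Ma, N. S. Trudinger, X.-J. Wang, *Regularity of potential functions of the optimal transportation problem*, Arch. Ration. Mech. Anal. 177 (2005), 151–183.

[R1] C. Rankin, *Regularity and uniqueness results for generated Jacobian equations*, thesis, arXiv:2201.02266.

[R2] C. Rankin, *First and second derivative Hölder estimates for generated Jacobian equations*, arXiv:2204.07917.

[T1] N. S. Trudinger, *On the local theory of prescribed Jacobian equations*, arXiv preprint (2012); Discrete Contin. Dyn. Syst. 34 (2014), 1663–1681.

[T2] N. S. Trudinger, *On the local theory of prescribed Jacobian equations revisited*, arXiv:2011.00691.

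[TW] N. S. Trudinger, X.-J. Wang, *On strict convexity and continuous differentiability of potential functions in optimal transportation*, Arch. Ration. Mech. Anal. 192 (2009), 403–418.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
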